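# Classical groups as products of conjugates of $\mathrm{SL}_n$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov proved that a quasisimple symplectic, orthogonal or unitary group of rank $n\ge2$ is a product of 200 conjugates of its Levi subgroup of type $A_{n-1}$. We give a short proof by linear algebra. It works over finite and infinite fields and for all isogeny types, and it lowers the constant to 36.

## 1. The theorem and previous work

Let $F$ be a field. Let $S$ be a Chevalley or Steinberg group over $F$, of any isogeny type, generated by its root subgroups $X_\alpha$, and of type
$$B_n,\quad C_n,\quad {}^2A_{2n-1},\quad {}^2A_{2n},\quad {}^2D_{n+1}\quad(n\ge2)\qquad\text{or}\qquad D_n\quad(n\ge3).$$
In the twisted cases $F$ has an automorphism $t\mapsto\bar t$ of order 2, with fixed field $F_0$.

The roots of $S$ are $\pm\varepsilon_i\pm\varepsilon_j$ $(1\le i<j\le n)$ and, except in type $D_n$, either $\pm\varepsilon_i$ or $\pm2\varepsilon_i$. In type ${}^2A_{2n}$ we use the roots $\pm\varepsilon_i$, with their full two-parameter root subgroups. Put
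$$H=\langle X_{\varepsilon_i-\varepsilon_j}: i\ne j\rangle .$$
This is the subgroup $S_1$ of [9]. It is a central quotient of $\mathrm{SL}_n(K)$, where $K=F_0$ in type ${}^2D_{n+1}$ and $K=F$ otherwise.

**Theorem.** *If $S$ has type $C_n$ and $\operatorname{char}F=2$, assume that $F$ is perfect. Then in all cases $S=H_1H_2\cdots H_{36}$ for some conjugates $H_1=H,H_2,\dots,H_{36}$ of $H$ in $S$.*

In characteristic 2, Nikolov replaces type $C_n$ by type $B_n$, so this statement contains every case of [9, Theorem 1]. Section 5 shows that the assumption on $F$ cannot be dropped.

**Previous work.** Nikolov [9] states the theorem with 200 factors, and his argument gives 182. He quotes a theorem of Liebeck and Pyber [5] to write $S$ as a product of 13 conjugates of a maximal unipotent subgroup $U$. He then covers $U$ by 14 conjugates of $H$. That step uses the Chevalley commutator relations, four specially constructed elements, an induction along the height filtration, and a root-by-root check in each type.

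I know of no other proof of the full statement. The theorem is used to construct expanders [7], and it is still quoted with the constant 200 in the recent paper [8]. Two later results overlap with it.

* For split type $D_n$, Sinchuk and Smolensky [10, Theorem 2] obtain a product of only 9 regularly embedded subgroups of type $A_{n-1}$, even over rings of stable rank at most 2. They use a Dennis–Vaserstein decomposition.
* For finite simple groups, the theorem with an unspecified constant is a special case of the much deeper Liebeck–Nikolov–Shalev conjecture, proved in [3, 6].

**What is new.** The new part is the covering of $U$ in Section 3. It replaces the commutator relations, the induction and the root-by-root check by one identity between four subspaces of $K^n$, together with the transitivity of $\mathrm{SL}_n(K)$ on nonzero vectors. The constant 36 is a by-product.

The reduction to $U$ is Nikolov's. The factorization it needs is known, but we prove it in Section 4. Thus the proof relies only on the textbook facts in Section 2.

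## 2. Standard facts

The theorem passes to quotients, so we take $S$ simply connected. The positive roots are $\varepsilon_i\pm\varepsilon_j$ $(i<j)$ and, where present, $\varepsilon_i$ or $2\varepsilon_i$. Let $U=U^+$ and $U^-$ be generated by the positive and the negative root subgroups respectively. Let $Q$ be generated by the positive root subgroups other than the $X_{\varepsilon_i-\varepsilon_j}$.

For the following facts and the matrix model, see [1, Chapters 6–8, 11, 13, 14] and [12, §§3, 11], or [4, Chapter 2] for finite fields.

**(a)** $H$ normalizes $Q$, and $U\le HQ$.

**(b)** For each element $w$ of the Weyl group, some element of $S$ conjugates every $X_\alpha$ to $X_{w\alpha}$. In particular $U^-$ is conjugate to $U$. The Weyl group contains all sign changes of the $\varepsilon_i$, except that in type $D_n$ the number of changed signs must be even.

**(c)** $S$ is generated by the groups $L_\alpha=\langle X_\alpha,X_{-\alpha}\rangle$ with $\alpha$ simple. For such $\alpha$ we have $U^\pm=X_{\pm\alpha}V_\alpha^\pm$, where the subgroups $V_\alpha^\pm$ are normalized by $L_\alpha$. The group $L_\alpha$ is an image of $\mathrm{SL}_2(F)$ or $\mathrm{SL}_2(F_0)$, or, for one simple root in type ${}^2A_{2n}$, of $\mathrm{SU}_3(F)$. The groups $X_{\pm\alpha}$ are the images of the upper and lower unitriangular subgroups.

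**The matrix model.** Let $E=K^n$, with standard basis $e_1,\dots,e_n$. Write $^*$ for the conjugate transpose in the unitary types and for the transpose otherwise. The group $S$ acts on the vectors $(x,v,y)\in E\oplus K^m\oplus E$, preserving the following form.

| type | $m$ | form |
|---|---|---|
| $C_n$ | $0$ | alternating: $x^*y'-y^*x'$ |
| ${}^2A_{2n-1}$, ${}^2A_{2n}$ | $0,\ 1$ | hermitian: $x^*y'+y^*x'+v^*v'$ |
| $D_n$, $B_n$, ${}^2D_{n+1}$ | $0,\ 1,\ 2$ | quadratic: $x^*y+q(v)$, where $q$ is $0$, $v^2$, or the norm of $F/F_0$ |

The group $H$ acts by the matrices $\operatorname{diag}(h,1,(h^*)^{-1})$ with $h\in\mathrm{SL}_n(K)$. We use the same letter for an element of $H$ and its action on $E$. The group $Q$ acts faithfully, as the group of all isometries of the shape
$$u(b,c):\ (x,v,y)\longmapsto(x+av+cy,\ v+b^*y,\ y),$$
where $a,b$ are $n\times m$ matrices and $c$ is an $n\times n$ matrix. Substituting into the form gives the conditions for an isometry:

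* symplectic: $c=c^*$;
* unitary: $a=-b$ and $c+c^*=-bb^*$;
* orthogonal: $a=-bJ$ and $y^*cy=-q(b^*y)$ for all $y$, where $J$ is the Gram matrix of the polar form of $q$.

For $h\in H$ we have $h\,u(b,c)\,h^{-1}=u(hb,hch^*)$.

Put $\eta=1$ in type $C_n$ and $\eta=-1$ otherwise, and define the abelian group
$$Z=\{u(0,\,r+\eta r^*): r\in M_n(K)\}\le Q .$$
We need two properties of $Z$, both read off from the matrices.

**(d)** *There is an $H$-equivariant homomorphism $\pi$ of $Q$ onto $E^d$ with kernel $Z$. Here $d=m$, except that $d=1$ for $C_n$ in characteristic 2.*

Outside the exceptional case, take $\pi(u(b,c))=b$. Every $b$ occurs. Indeed, every quadratic form in $y$ can be written as $y^*cy$, and in the unitary case we may take $c=-\theta bb^*$, where $\theta+\bar\theta=1$. If $b=0$, then $c$ is symmetric, skew-hermitian or alternating. So $c=r+\eta r^*$, where $r$ is $c/2$, $\theta c$, or the upper triangular part of $c$, respectively.

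For $C_n$ in characteristic 2, take $\pi(u(0,c))=(\sqrt{c_{ii}})_{i\le n}$. Its kernel consists of the alternating $c$. It is equivariant because $(hch^*)_{ii}=\sum_j h_{ij}^2c_{jj}$ for symmetric $c$.

**(e)** *For subspaces $A,B\le E$, let $\beta(A,B)\le Z$ be generated by the elements $u(0,\,xy^*+\eta yx^*)$ with $x\in A$ and $y\in B$. Then*
$$\beta(E,E)=Z,\qquad \beta(A,B)=\beta(B,A),\qquad \beta(A,B+B')=\beta(A,B)\,\beta(A,B'),$$
$$h\,\beta(A,B)\,h^{-1}=\beta(hA,hB)\quad(h\in H),\qquad \beta(Ke_i,Ke_j)=X_{\varepsilon_i+\varepsilon_j}\quad(i\ne j).$$

The first line holds because every matrix is a sum of matrices $xy^*$, and because $xy^*+\eta yx^*$ is additive in each variable and is multiplied by $\eta$ when $x$ and $y$ are exchanged. The second line is the conjugation formula above and the usual matrix form of these root subgroups.

## 3. Covering $U$

**Lemma 1.** *If $A\cap B=0$, then $\beta(A,B)$ lies in a conjugate of $H$, or, in type $D_n$, in a product of two conjugates.*

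*Proof.* After conjugating by an element of $H$, we may assume that $A=\langle e_i:i\in I\rangle$ and $B=\langle e_j:j\in I'\rangle$ with $I\cap I'=\emptyset$. (Rescaling a basis vector makes the change of basis have determinant 1.) By (e), $\beta(A,B)$ is generated by the $X_{\varepsilon_i+\varepsilon_j}$ with $i\in I$ and $j\in I'$. Changing the signs of all $\varepsilon_j$ with $j\in I'$ sends these roots to the roots $\varepsilon_i-\varepsilon_j$ of $H$. Outside type $D_n$ we are done by (b).

In type $D_n$ the same argument works if some index lies outside $I\cup I'$, since we can use its sign to correct the parity. Otherwise, as $n\ge3$, one of $I,I'$ has at least two elements. Split that set into two nonempty parts and apply the argument to each part. ∎

**Lemma 2.** *$Z$ lies in a product of 4 conjugates of $H$, or of 8 in type $D_n$.*

*Proof.* Put
$$E_1=\langle e_i: i\text{ odd}\rangle,\qquad W_1=\langle e_i+e_{i+1}: i\text{ odd},\ i<n\rangle,$$
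$$E_2=\langle e_i: i\text{ even}\rangle,\qquad W_2=\langle e_i+e_{i+1}: i\text{ even},\ i<n\rangle .$$
Then $E=E_1+E_2=E_1+W_1=E_2+W_1+W_2$. Hence, by (e),
$$\begin{aligned}
Z=\beta(E_1,E)\,\beta(E_2,E)&=\beta(E_1,\,E_2+W_1+W_2)\ \beta(E_2,\,E_1+W_1)\\
&=\beta(E_1,E_2)\,\beta(E_1,W_1)\,\beta(E_1,W_2)\,\beta(E_2,W_1).
\end{aligned}$$
A nonzero vector of $W_1$ or $W_2$ has nonzero coordinates in both odd and even positions. So in each of the four factors the two subspaces meet in $0$, and Lemma 1 applies. ∎

The next lemma is a form of the familiar fact that a 2-transitive group, here $E\rtimes\mathrm{SL}_n(K)$, is a product of three point stabilizers.

**Lemma 3.** *There are conjugates $H_1,\dots,H_d$ of $H$ such that $HQ\subseteq H\,(H_1H)\cdots(H_dH)\,Z$.*

*Proof.* Choose $a_i\in Q$ such that $\pi(a_i)\in E^d$ has $e_1$ in place $i$ and $0$ elsewhere, and put $H_i=a_iHa_i^{-1}$.

Since $n\ge2$, every $x\in E$ is a difference of two nonzero vectors, and $H$ is transitive on the nonzero vectors. So $x=ge_1-he_1$ for some $g,h\in H$. The element
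$$(ga_ig^{-1})(ha_i^{-1}h^{-1})=g\cdot a_i(g^{-1}h)a_i^{-1}\cdot h^{-1}$$
lies in $Q\cap HH_iH$, and its image under $\pi$ has $x$ in place $i$ and $0$ elsewhere. Products of such elements for $i=1,\dots,d$ therefore represent every coset of $Z=\ker\pi$ in $Q$. ∎

By (a) and Lemmas 2 and 3, $U$ lies in a product of $k$ conjugates of $H$, where
$$k=2d+5\le9\ \text{ outside type }D_n,\qquad k=9\ \text{ in type }D_n.\tag{1}$$

## 4. From $U$ to $S$

The reduction to rank one below is Tavgen's [13], as used by Vavilov, Smolensky and Sury [14]. For factorizations of this kind in twisted groups, see [2, 11].

**Lemma 4.** *$S=UU^-UU^-\cdots$ with $\ell$ factors, where $\ell=5$ in type ${}^2A_{2n}$ and $\ell=4$ otherwise.*

*Proof.* First let $L$ be $\mathrm{SL}_2$ or $\mathrm{SU}_3$, with upper and lower unitriangular subgroups $X$ and $X^-$. The stabilizer in $L$ of the first basis vector $e$ is $X$. Given $g\in L$, we move $ge$ back to $e$.

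In $\mathrm{SL}_2$, use $X^-$ to make the second coordinate nonzero, then $X$ to make the first coordinate 1, then $X^-$ to make the second coordinate 0. Thus $L=X^-XX^-X$, and taking inverses gives $L=XX^-XX^-$.

In $\mathrm{SU}_3$, use the model of Section 2 with $n=m=1$. For $y\neq0$, the vectors $u(b,c)(0,0,y)=(cy,\bar by,y)$ with $c+\bar c=-b\bar b$ are all the isotropic vectors with last coordinate $y$. So $X$ is transitive on the isotropic vectors with a given nonzero last coordinate. Symmetrically, $X^-$ is transitive on those with a given nonzero first coordinate.

If the first coordinate of $ge$ is 0, then $ge=(0,0,y)$, and any nonidentity element of $X$ makes that coordinate nonzero. So some element of $X$ sends $ge$ to a vector $(x,v,y)$ with $x\ne0$. Choose $t\ne0$ with $t+\bar t=0$, and scale it by an element of $F_0^\times$ so that $\bar xt+\bar tx\in\{0,-1\}$. Then $(1,0,t)$ is isotropic, and so is $(x,w,t)$ for $w=0$ or $w=1$. We can therefore move
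$$ge\xrightarrow{\ X\ }(x,v,y)\xrightarrow{\ X^-\ }(x,w,t)\xrightarrow{\ X\ }(1,0,t)\xrightarrow{\ X^-\ }(1,0,0)=e.$$
Thus $L=XX^-XX^-X$.

Now let $Y=UU^-U\cdots$, with $\ell$ factors. For each simple root $\alpha$, fact (c) and the rank one case give
$$Y=(X_\alpha X_{-\alpha}X_\alpha\cdots)(V_\alpha^+V_\alpha^-V_\alpha^+\cdots)=L_\alpha\,(V_\alpha^+V_\alpha^-V_\alpha^+\cdots).$$
Hence $L_\alpha Y=Y$. The groups $L_\alpha$ generate $S$, so $Y=S$. ∎

**Proof of the Theorem.** Since $U^-$ is conjugate to $U$, Lemma 4 and (1) show that $S$ is a product of $\ell k$ conjugates of $H$. The values are as follows.

| type | $\ell k$ |
|---|---|
| ${}^2A_{2n-1}$; $C_n$ with $\operatorname{char}F\ne2$ | $4\cdot5=20$ |
| $B_n$; $C_n$ with $\operatorname{char}F=2$ | $4\cdot7=28$ |
| ${}^2A_{2n}$ | $5\cdot7=35$ |
| $D_n$; ${}^2D_{n+1}$ | $4\cdot9=36$ |

Append further factors if there are fewer than 36, and conjugate the whole product so that its first factor is $H$. ∎

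## 5. The assumption in characteristic 2

This section is not needed for the proof. It shows that some restriction on the field is necessary in type $C_n$.

**Proposition.** *Let $\operatorname{char}F=2$, and let $F^2$ be the subfield of squares. If $\mathrm{Sp}_{2n}(F)$ is generated by $M$ conjugates of $H$, then $[F:F^2]\le2nM$.*

*Proof.* Let the conjugates be $g_i^{-1}Hg_i$. The group $H$ preserves the quadratic form $f(x,y)=x^*y$, whose polar form is the symplectic form. So $g_i^{-1}Hg_i$ preserves $f\circ g_i$.

The quadratic form $f\circ g_i-f$ has zero polar form. Its values therefore form an $F^2$-subspace of $F$ of dimension at most $2n$. Let $\Lambda$ be the sum of these $M$ subspaces. Each of the conjugates preserves $f$ modulo $\Lambda$, and hence so does $\mathrm{Sp}_{2n}(F)$.

For any $t\in F$, the symplectic transvection $(x,y)\mapsto(x+ty_1e_1,y)$ changes $f$ by $ty_1^2$. Thus $\Lambda=F$. ∎

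In particular, over $\mathbb F_2(t_1,t_2,\dots)$ no finite number of conjugates of $H$ suffices in type $C_n$.

## References

1. R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.
2. S. M. Garge and D. H. Makadiya, *Triangular and unitriangular factorization of twisted Chevalley groups*, arXiv:2505.20224.
3. N. Gill, N. Lifshitz, L. Pyber and E. Szabó, *Initiating the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.07800.
4. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.
5. M. W. Liebeck and L. Pyber, *Finite linear groups and bounded generation*, Duke Math. J. 107 (2001), 159–171.
6. N. Lifshitz, *Completing the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.10127.
7. A. Lubotzky, *Finite simple groups of Lie type as expanders*, J. Eur. Math. Soc. 13 (2011), 1331–1341.
8. A. Lubotzky and Y. Shomroni, *Expansion in powers of simple groups of Lie type*, arXiv:2611.21492.
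9. N. Nikolov, *A product decomposition for the classical quasisimple groups*, J. Group Theory 10 (2007), 43–53. We refer to the version arXiv:math/0510173.
10. S. Sinchuk and A. Smolensky, *Decompositions of congruence subgroups of Chevalley groups*, arXiv:1511.02906.
11. A. Smolensky, *Unitriangular factorization of twisted Chevalley groups*, Internat. J. Algebra Comput. 23 (2013), 1497–1502.
12. R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
13. O. I. Tavgen, *Bounded generation of Chevalley groups over rings of algebraic $S$-integers*, Math. USSR-Izv. 36 (1991), 101–128.
14. N. A. Vavilov, A. V. Smolensky and B. Sury, *Unitriangular factorisations of Chevalley groups*, Zap. Nauchn. Sem. POMI 388 (2011), 17–47; arXiv:1107.5414.
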